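# Completely Monotone Powers of Spanning-Tree Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_G$ be the spanning-tree polynomial of a graph $G$. The function $T_G^{-\beta}$ is completely monotone whenever $2\beta$ is an integer. For the remaining exponents, Scott and Sokal determined the graphs with this property when $\beta<1$ and left the range $\beta>1$ open. We study the problem through conditional independence for the infinite homogeneous measure whose Laplace transform is $T_G^{-\beta}$. Moving the root into a separator, as Engelke and Hitz did for extremal graphical models, shows that complete monotonicity is preserved by gluing along cliques of any size. Positive semidefinite stresses provide obstructions. We conclude that a family of graphs admits a common exponent outside the half-integers if and only if it has bounded tree-width. In particular, the characterization by one excluded complete graph, valid for $\beta<1$, fails for every such exponent $\beta>1$. We find all admissible exponents for decomposable graphs and triangular grids. For $1<\beta<3/2$ the excluded minors are $K_5$, the octahedron and at most two further explicit graphs.

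## 1 Introduction

A power series often has non-negative coefficients because it is the Laplace transform of a positive measure. A classical instance is the theorem of Szegő (1933) that
$$\{(1-x)(1-y)+(1-x)(1-z)+(1-y)(1-z)\}^{-\beta}$$
has non-negative Taylor coefficients for $\beta\ge1/2$. Scott and Sokal (2014) placed this result in a general theory. For a connected graph $G=(V,E)$, they consider the spanning-tree polynomial
$$T_G(x)=\sum_{\text{spanning trees }\tau}\ \prod_{e\in\tau}x_e$$
and ask when $T_G^{-\beta}$ is completely monotone on $(0,\infty)^E$. This means that $T_G(c-y)^{-\beta}$ has non-negative Taylor coefficients in $y$ for every $c\in(0,\infty)^E$. Szegő's example is the triangle.

Write $\mathcal G_\beta$ for the class of connected graphs with this property. Scott and Sokal prove that $\mathcal G_\beta$ is closed under minors and contains all graphs if $2\beta$ is an integer. It consists of the graphs without a $K_3$ minor for $0<\beta<1/2$, and of those without a $K_4$ minor for $1/2<\beta<1$. They leave its description for $\beta>1$ as an open problem. The natural extrapolation is that $K_5$ is the only obstruction for $1<\beta<3/2$, and so on. Their sufficient conditions apply to graphs assembled from small complete graphs by series and parallel connections. Such constructions do not reach large 3-connected graphs, for instance wheels.

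In this work we approach the problem with an idea from extreme value theory. Engelke and Hitz (2020) define conditional independence for an infinite homogeneous measure through a consistent family of probability distributions, indexed by a root. They obtain a factorization on decomposable graphs by placing the root in each separator in turn. The measure with Laplace transform $T_G^{-\beta}$ is also infinite and homogeneous, and its coordinates are entries of a variogram. We show that it factorizes in the same way, and that the factorization can be used to construct it.

In the other direction, we show that certain signed edge weights make a graph behave like a large complete graph. With $w=\lfloor2\beta\rfloor+1$ and $2\beta\notin\mathbb N$, the two arguments give
$$\{G:\operatorname{tw}(G)\le w\}\ \subset\ \mathcal G_\beta\ \subset\ \{G:\operatorname{tw}(G)\le Cw^{10}\},$$
where $\operatorname{tw}$ is the tree-width and $C$ is an absolute constant. This settles which families of graphs admit an exponent outside the half-integers. It also refutes the extrapolation above, since every such exponent fails for some planar graph. For $1<\beta<3/2$ we decide membership in $\mathcal G_\beta$ for all 3-connected graphs except two, the Wagner graph and the pentagonal prism. We cannot decide these two, and our description of $\mathcal G_\beta$ in this range is incomplete to that extent.

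There is related work in several areas. For separators with two nodes, our gluing argument is essentially the treatment of parallel connections by Scott and Sokal (2014). Wishart laws on decomposable graphs were constructed by Dawid and Lauritzen (1993) and Letac and Massam (2007). Their theory corresponds to a fixed root and in general loses $1/2$ in the exponent here. Complete monotonicity for other hyperbolic polynomials is studied by Michałek et al. (2016) and Kozhasov et al. (2019). Our obstructions are the super stable frameworks of Connelly (1982). The octahedron with a collinear face is taken from Belk and Connelly (2007), and the use of triangular grids from Colin de Verdière (1998). To our knowledge, these configurations have not been linked to complete monotonicity before.

Section 2 collects the background. Conditional independence and the gluing theorem are the subject of Section 3. Section 4 derives the obstructions and the classification results, and Section 5 discusses what remains open. All proofs are in the Appendix.

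## 2 Background

### 2.1 Notation

Graphs are finite, simple and connected, and $d=|V|$. For $x\in\mathbb R^E$, with entries of either sign, put
$$q_x(u)=\sum_{ij\in E}x_{ij}(u_i-u_j)^2,\qquad u\in\mathbb R^V.$$
For a root $k\in V$, let $\Theta^{(k)}(x)$ be the matrix of $q_x$ on $\{u:u_k=0\}$. The matrix-tree theorem states that
$$T_G(x)=\det\Theta^{(k)}(x)\qquad\text{for every }k\in V.\tag{1}$$
The set $\Omega_G$ of those $x$ for which $\Theta^{(k)}(x)$ is positive definite does not depend on $k$. It is an open convex cone containing $(0,\infty)^E$.

We write $\mathbb S_r$ for the real symmetric $r\times r$ matrices. The set of *admissible exponents* of $G$ is
$$\mathcal A(G)=\{\beta>0:G\in\mathcal G_\beta\}.$$

### 2.2 Riesz measures

The next two lemmas are contained in Scott and Sokal (2014). We include their short proofs in the Appendix.

**Lemma 1.** *We have $\beta\in\mathcal A(G)$ if and only if there is a positive measure $R_G$ on $[0,\infty)^E$ with*
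$$\int e^{-\langle x,\gamma\rangle}R_G(d\gamma)=T_G(x)^{-\beta}\tag{2}$$
*for all $x\in(0,\infty)^E$. In this case $R_G$ is unique and (2) holds for all $x\in\Omega_G$.*

We call $R_G$ the Riesz measure of $G$ and suppress $\beta$ in the notation. It is homogeneous of order $\beta(d-1)$ and has infinite mass.

**Lemma 2.** *If $H$ is a minor of $G$, then $\mathcal A(G)\subset\mathcal A(H)$.*

**Example 1** (Hüsler–Reiss models). The matrices $\Theta^{(k)}(x)$, $x\in\Omega_G$, are the precision matrices of the Hüsler–Reiss graphical models on $G$ (Engelke and Hitz, 2020; Hentschel et al., 2025). Let $W^1,\dots,W^n$ be independent centred normal vectors with this precision matrix and with $W_k^l=0$. Put
$$\gamma_{ij}=\tfrac12\sum_{l=1}^n(W_i^l-W_j^l)^2,\qquad ij\in E.$$
This vector has Laplace transform $y\mapsto\{T_G(x+y)/T_G(x)\}^{-n/2}$, so $n/2\in\mathcal A(G)$. The problem is therefore to decide when the empirical variogram on the edges of $G$ has an analogue for a non-integer sample size $2\beta$.

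**Example 2** (Complete graphs). For $r\ge1$ let
$$\mathcal W_r=\{\tfrac12,1,\tfrac32,\dots\}\cup\{\beta>0:\beta\ge\tfrac{r-1}2\}.$$
By Gindikin's theorem, $\det(A)^{-\beta}$ is the Laplace transform of a positive measure, on the positive definite matrices $A\in\mathbb S_r$, if and only if $\beta\in\mathcal W_r$ (Gindikin, 1975; Faraut and Korányi, 1994, Chapter VII).

On a complete graph with node set $C$ and $|C|=r+1$, the map $x\mapsto\Theta^{(k)}(x)$ is a linear bijection onto $\mathbb S_r$. With $\gamma_{ii}=0$,
$$\langle x,\gamma\rangle=\operatorname{tr}\{\Theta^{(k)}(x)\Sigma_C^{(k)}\},\qquad\Sigma_C^{(k)}=\tfrac12(\gamma_{ik}+\gamma_{jk}-\gamma_{ij})_{i,j\in C\setminus\{k\}}.$$
Hence $\mathcal A(K_{r+1})=\mathcal W_r$. For $\beta>(r-1)/2$ the Riesz measure has density
$$\lambda_C(\gamma)=\frac{(\det\Sigma_C^{(k)})^{\beta-|C|/2}}{(4\pi)^{r(r-1)/4}\prod_{j=0}^{r-1}\Gamma(\beta-j/2)}\tag{3}$$
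on the set where $\Sigma_C^{(k)}$ is positive definite, and zero elsewhere. This density does not depend on the root $k\in C$. For $|C|=1$ we put $\lambda_C=1$.

### 2.3 Graph minors

A graph is *glued* from $G_1$ and $G_2$ along $S$ if it is their union and their intersection is the complete graph on a non-empty set $S$. Decomposable, or chordal, graphs arise from complete graphs by repeated gluing. We have $\operatorname{tw}(G)\le w$ if and only if $G$ is a spanning subgraph of a decomposable graph whose cliques have at most $w+1$ nodes.

Let $O=K_{2,2,2}$ be the octahedron and $\Pi=C_5\times K_2$ the pentagonal prism. The Wagner graph $V_8$ is an 8-cycle with its four long diagonals. We use three known results.

- **(G1)** A graph without a $g\times g$ grid minor has tree-width $O(g^{10})$ (Chuzhoy and Tan, 2021). If it is planar, its tree-width is at most $6g-5$ (Robertson et al., 1994).
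- **(G2)** The minor-minimal graphs of tree-width greater than 3 are $K_5$, $O$, $V_8$ and $\Pi$ (Arnborg et al., 1990).
- **(G3)** A 3-connected graph with no $K_5$ minor and no $O$ minor has tree-width at most 3 or is isomorphic to $V_8$ or $\Pi$. This is the 3-connected case of the structure theorem in Belk and Connelly (2007); see also Ding (2013).

## 3 Conditional independence for Riesz measures

Ordinary conditional independence is not available for the infinite measure $R_G$. Engelke and Hitz (2020) overcome the same difficulty by restricting their measure to the sets $\{y_k>1\}$. Here the natural probability distributions are the exponential tilts
$$P_x(d\gamma)=T_G(x)^\beta e^{-\langle x,\gamma\rangle}R_G(d\gamma),\qquad x\in\Omega_G.$$

**Definition 1.** Let $F_0,F_1,F_2$ partition $E$. We call $\gamma_{F_1}$ and $\gamma_{F_2}$ *conditionally independent given $\gamma_{F_0}$ under $R_G$* if they are so under $P_x$ for every $x\in\Omega_G$.

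Any two tilts differ by a product of functions of single coordinates, so it suffices to check one $x$.

We first describe conditioning on a clique. Let $H$ have node set $A\cup S$, where $S$ is non-empty, complete and disjoint from $A$. Let $E_S$ be the set of edges inside $S$ and $E_A$ the set of the other edges. We split $x=(y,z)$ and $\gamma=(\gamma_A,\gamma_S)$ accordingly, with $y,\gamma_A\in\mathbb R^{E_A}$. The symbols $T_S$, $\Omega_S$ and $R_S$ refer to the complete graph on $S$. If $|S|=1$, then $T_S=1$ and $R_S$ is a unit mass.

For $y\in(0,\infty)^{E_A}$, the $A\times A$ block $M(y)$ of the matrix of $q_y$ is positive definite, because $H$ is connected. The form $u_S\mapsto\min_{u_A}q_y(u_A,u_S)$ is non-negative and unchanged by adding a constant to $u_S$. Since $S$ is complete, this form equals $q_{\sigma(y)}$ for a unique $\sigma(y)\in\mathbb R^{E_S}$. Choosing the root in (1) inside $S$ and taking a Schur complement gives
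$$T_H(y,z)=\det M(y)\;T_S\{z+\sigma(y)\}.\tag{4}$$

**Proposition 1.** *Let $\beta\in\mathcal A(H)$. There is a positive kernel $\kappa$ such that*
$$R_H(d\gamma)=\kappa(\gamma_S,d\gamma_A)\,R_S(d\gamma_S).$$
*For every $y\in(0,\infty)^{E_A}$ and $R_S$-almost every $\gamma_S$, it satisfies*
$$\int e^{-\langle y,\gamma_A\rangle}\kappa(\gamma_S,d\gamma_A)=\det M(y)^{-\beta}\,e^{-\langle\sigma(y),\gamma_S\rangle}.\tag{5}$$

The separator enters (5) only through an exponential factor. Kernels from different graphs can therefore be multiplied.

**Theorem 1.** *Let $G$ be glued from $G_1$ and $G_2$ along $S$, and let $A_i$ be the set of nodes of $G_i$ outside $S$. Then*
$$\mathcal A(G)=\mathcal A(G_1)\cap\mathcal A(G_2).$$
*For $\beta$ in this set, with $\kappa_i$ the kernel of $G_i$,*
$$R_G(d\gamma)=\kappa_1(\gamma_S,d\gamma_{A_1})\,\kappa_2(\gamma_S,d\gamma_{A_2})\,R_S(d\gamma_S).\tag{6}$$
*In particular, $\gamma_{A_1}$ and $\gamma_{A_2}$ are conditionally independent given $\gamma_S$ under $R_G$.*

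Iterating the theorem gives a factorization of Hammersley–Clifford type.

**Corollary 1.** *If $\operatorname{tw}(G)\le w$, then $\mathcal W_w\subset\mathcal A(G)$.*

*Suppose that $G$ is decomposable, with cliques $\mathcal C$, multiset of separators $\mathcal D$ and largest clique size $w+1$. Then $\mathcal A(G)=\mathcal W_w$. For $\beta>(w-1)/2$, the Riesz measure has density*
$$\frac{\prod_{C\in\mathcal C}\lambda_C(\gamma)}{\prod_{D\in\mathcal D}\lambda_D(\gamma)}\tag{7}$$
*where the numerator is positive, and zero elsewhere.*

**Remark 1.** The change of root is what makes this sharp. For a fixed root $k$, the matrix $\Theta^{(k)}(x)$ has the zero pattern of $G-k$, which in general still has a clique with $w+1$ nodes. The hyper Wishart construction of Dawid and Lauritzen (1993) then gives a density only for $\beta>w/2$. With a root inside each clique, the matrices in (7) have size at most $w$.

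**Example 3.** If $G$ has tree-width $w$ and a $K_{w+1}$ minor, then $\mathcal A(G)=\mathcal W_w$ by Corollary 1 and Lemma 2. Thus every wheel, as well as $K_5$ minus an edge, has admissible set $\{1/2\}\cup[1,\infty)$. Similarly, $\mathcal A(K_{m,n})=\mathcal W_m$ for $m\le n$.

## 4 Admissible exponents

### 4.1 Obstructions from stresses

By Lemma 1, positivity for positive edge weights forces positivity on the whole cone $\Omega_G$. Contracting an edge amounts to sending its weight to infinity. We may instead go to infinity along any direction in the boundary of $\Omega_G$, including directions with negative entries.

**Definition 2.** A vector $\omega\in\mathbb R^E$ is a *super stable stress of dimension $r\ge1$* if

1. $q_\omega$ is non-negative and its null space $N\subset\mathbb R^V$ has dimension $r+1$;
2. the forms $(u_i-u_j)^2$, $ij\in E$, span all quadratic forms on $N/\mathbb R\mathbf 1$.

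In the language of Connelly (1982), the second condition says that the edge directions do not lie on a conic at infinity.

**Theorem 2.** *If $G$ has a super stable stress of dimension $r$, then $\mathcal A(G)\subset\mathcal W_r$.*

We apply this to two families. The triangular grid $\Delta_r$ has as nodes the triples of non-negative integers with sum $r$. Its edges are those of the triangles
$$\{m+e_1,\ m+e_2,\ m+e_3\},$$
where $m$ runs over the triples with sum $r-1$ and $e_1,e_2,e_3$ are the unit vectors. This graph is planar.

**Proposition 2.**

(i) *If $G$ is $K_n$ minus a matching with at least two edges, then $\mathcal A(G)=\mathcal W_{n-2}$. In particular,*
$$\mathcal A(O)=\{\tfrac12,1\}\cup[\tfrac32,\infty).$$

(ii) *For every $r\ge1$ we have $\mathcal A(\Delta_r)=\mathcal W_r=\mathcal A(K_{r+1})$.*

Every complete graph thus has the same admissible exponents as some planar graph.

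### 4.2 The role of tree-width

**Theorem 3.** *Let $\beta>0$ with $2\beta\notin\mathbb N$, and put $w=\lfloor2\beta\rfloor+1$.*

(i) *Every graph of tree-width at most $w$ belongs to $\mathcal G_\beta$.*

(ii) *The graph $K_{w+2}$ is a minimal excluded minor of $\mathcal G_\beta$, and $\Delta_{w+1}\notin\mathcal G_\beta$. If $\beta>1$, there is no $p$ such that $\mathcal G_\beta$ is the class of graphs without a $K_p$ minor.*

(iii) *Every $G\in\mathcal G_\beta$ satisfies $\operatorname{tw}(G)\le Cw^{10}$ for an absolute constant $C$. If $G$ is also planar, then $\operatorname{tw}(G)\le12w+19$.*

*Consequently, a family of graphs has a common admissible exponent outside $\frac12\mathbb N$ if and only if its tree-width is bounded.*

For a planar graph of large tree-width, parts (i) and (iii) determine, up to a constant factor, the point at which admissible exponents other than half-integers begin.

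### 4.3 The range $1<\beta<3/2$

In the first range left open by Scott and Sokal, the bounds almost coincide.

**Theorem 4.** *Let $1<\beta<3/2$.*

(i) *For a 3-connected graph $G$ other than $V_8$ and $\Pi$, the following are equivalent:*

- *$G\in\mathcal G_\beta$;*
- *$\operatorname{tw}(G)\le3$;*
- *$G$ has no $K_5$ minor and no $O$ minor.*

(ii) *The minimal excluded minors of $\mathcal G_\beta$ are $K_5$, $O$, and those of the two graphs $V_8$ and $\Pi$ that do not belong to $\mathcal G_\beta$.*

For each $\beta$ in this range, $\mathcal G_\beta$ is therefore one of four explicit classes.

## 5 Discussion

The Riesz measure of a graph factorizes along clique separators in the same manner as the exponent measure of an extremal graphical model. This gives positivity under a bound on the tree-width, and stresses show that some such bound is necessary.

The graphs $V_8$ and $\Pi$ escape both arguments. For them we know only that $\mathcal W_4\subset\mathcal A(G)\subset\mathcal W_3$. If neither belongs to $\mathcal G_\beta$ for a given $\beta\in(1,3/2)$, then $\mathcal G_\beta$ is the class of graphs of tree-width at most 3. If both do, it is the class of 3-realizable graphs of Belk and Connelly (2007) and Belk (2007). Deciding between these cases seems to need a positivity argument that does not rely on clique separators.

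For larger exponents, the gap between $w$ and $Cw^{10}$ remains. We also do not know whether $\mathcal A(G)$ is always one of the sets $\mathcal W_r$.

## Appendix: Proofs

**Proof of Lemma 1.** The equivalence is the Bernstein–Hausdorff–Widder–Choquet theorem, and uniqueness is that of Laplace transforms.

For the extension, fix $x_0\in(0,\infty)^E$ and $x_1\in\Omega_G$, and put $x_s=x_0+s(x_1-x_0)$. The function
$$f(s)=\int e^{-\langle x_s,\gamma\rangle}R_G(d\gamma)$$
is a two-sided Laplace transform of a positive measure and is finite near $s=0$. If the right endpoint $s^*$ of its interval of convergence is finite, then $s^*$ is a singular point of $f$ (Widder, 1941, Chapter II, §5).

The function $s\mapsto T_G(x_s)^{-\beta}$ is analytic on an open interval containing $[0,1]$, since $\Omega_G$ is open and convex. It agrees with $f$ near $0$, and hence on $[0,\min(s^*,1))$. Therefore $s^*>1$ and $f(1)=T_G(x_1)^{-\beta}$. ∎

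**Proof of Lemma 2.** A connected minor of a connected graph is obtained by contracting edges and deleting edges that are not bridges. We have
$$T_{G\setminus e}=\lim_{x_e\to0}T_G,\qquad T_{G/e}=\lim_{x_e\to\infty}T_G/x_e.$$
Finite pointwise limits of completely monotone functions are completely monotone. Parallel edges created by a contraction are removed by deletion. ∎

**Proof of Proposition 1.** The measure $R_S$ exists by Lemma 2. Fix $y\in(0,\infty)^{E_A}$, and let $m_y$ be the image of $e^{-\langle y,\gamma_A\rangle}R_H(d\gamma)$ under $\gamma\mapsto\gamma_S$.

For $z\in(0,\infty)^{E_S}$ we have $z+\sigma(y)\in\Omega_S$, because $q_{\sigma(y)}\ge0$. By (4) and Lemma 1,
$$\int e^{-\langle z,\gamma_S\rangle}m_y(d\gamma_S)=\det M(y)^{-\beta}\int e^{-\langle z+\sigma(y),\gamma_S\rangle}R_S(d\gamma_S).$$
Uniqueness of Laplace transforms gives
$$m_y(d\gamma_S)=\det M(y)^{-\beta}e^{-\langle\sigma(y),\gamma_S\rangle}R_S(d\gamma_S).\tag{8}$$

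Taking $y=\mathbf 1$, we see that the finite measure $e^{-\langle\mathbf 1,\gamma\rangle}R_H(d\gamma)$ has $\gamma_S$-marginal $g(\gamma_S)R_S(d\gamma_S)$ with $g>0$. Let $\pi(\gamma_S,d\gamma_A)$ be its conditional distribution given $\gamma_S$, and define
$$\kappa(\gamma_S,d\gamma_A)=g(\gamma_S)\,e^{\langle\mathbf 1,\gamma\rangle}\,\pi(\gamma_S,d\gamma_A).$$
Then $R_H(d\gamma)=\kappa(\gamma_S,d\gamma_A)R_S(d\gamma_S)$. The left-hand side of (5) is thus a density of $m_y$ with respect to $R_S$, and (5) follows from (8). ∎

**Proof of Theorem 1.** The inclusion $\mathcal A(G)\subset\mathcal A(G_1)\cap\mathcal A(G_2)$ follows from Lemma 2.

Conversely, let $\beta$ be admissible for $G_1$ and $G_2$, and let $R$ be the positive measure on the right-hand side of (6). Take $x=(y_1,y_2,z)$ with positive entries, and write $M_i=M_i(y_i)$ and $\sigma_i=\sigma_i(y_i)$ for the quantities in (4) that belong to $G_i$. By Tonelli's theorem, (5) and Lemma 1,
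$$\begin{aligned}
\int e^{-\langle x,\gamma\rangle}R(d\gamma)&=(\det M_1\det M_2)^{-\beta}\int e^{-\langle z+\sigma_1+\sigma_2,\gamma_S\rangle}R_S(d\gamma_S)\\
&=\{\det M_1\,\det M_2\;T_S(z+\sigma_1+\sigma_2)\}^{-\beta}.
\end{aligned}$$

Now apply (4) to $G$ with $A=A_1\cup A_2$. No edge joins $A_1$ to $A_2$. Hence $M$ is block diagonal with blocks $M_1$ and $M_2$, and the minimization over $u_A$ splits, so that $\sigma=\sigma_1+\sigma_2$. The expression in braces is therefore $T_G(x)$. By Lemma 1, $\beta\in\mathcal A(G)$ and $R=R_G$.

Exponential tilting preserves the product form (6), which gives the conditional independence. ∎

**Proof of Corollary 1.** Let $G$ be decomposable. Order its cliques $C_1,\dots,C_m$ so that each $C_j$, $j\ge2$, meets the union of its predecessors in a non-empty complete set $D_j$. Theorem 1 and Example 2 give
$$\mathcal A(G)=\bigcap_j\mathcal W_{|C_j|-1}=\mathcal W_w.$$

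Let $\beta>(w-1)/2$. By (3), the kernel of $C_j$ over $D_j$ has Lebesgue density $\lambda_{C_j}/\lambda_{D_j}$; note that $\lambda_{C_j}>0$ implies $\lambda_{D_j}>0$. By (6), attaching $C_j$ multiplies the previous Riesz measure by this kernel. This proves (7) by induction.

The first assertion follows by applying Lemma 2 to a decomposable supergraph. ∎

**Proof of Theorem 2.** Let $\beta\in\mathcal A(G)$, fix a root $k$, and put $\rho=d-1-r$. The space $U=\{u\in N:u_k=0\}$ has dimension $r$ and is identified with $N/\mathbb R\mathbf 1$. Choose an orthonormal basis of $\{u:u_k=0\}$ that begins with a basis of $U$. In this basis,
$$\Theta^{(k)}(\omega)=\begin{pmatrix}0&0\\0&B\end{pmatrix},$$
where $B\in\mathbb S_\rho$ is positive definite.

By the second condition in Definition 2, there is a linear map $s:\mathbb S_r\to\mathbb R^E$ such that $\Theta^{(k)}\{s(A)\}$ has upper left block $A$. Let $A$ be positive definite. The Schur complement of the lower right block of $\Theta^{(k)}\{t\omega+s(A)\}$ is $A+O(1/t)$ as $t\to\infty$. Hence $t\omega+s(A)\in\Omega_G$ for large $t$, and
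$$t^{-\rho}\,T_G\{t\omega+s(A)\}\longrightarrow\det B\,\det A.\tag{9}$$

Let $s^*:\mathbb R^E\to\mathbb S_r$ be the adjoint of $s$ for the trace inner product. Let $\mu_t$ be the image under $s^*$ of the positive measure
$$(t^\rho\det B)^\beta\,e^{-t\langle\omega,\gamma\rangle}R_G(d\gamma).$$
By Lemma 1 and (9), for every positive definite $A$,
$$L_t(A):=\int e^{-\operatorname{tr}(A\Sigma)}\mu_t(d\Sigma)\longrightarrow\det(A)^{-\beta}.$$

The probability measures $\nu_t=e^{-\operatorname{tr}\Sigma}\mu_t/L_t(I)$ thus have moment generating functions that converge in a neighbourhood of the origin. By the continuity theorem, they converge weakly to a probability measure $\nu$.

Given a positive definite $A$, the matrix $A'=A+\varepsilon(A-I)$ is positive definite for some $\varepsilon>0$. Under $\nu_t$, the moment of order $1+\varepsilon$ of $e^{-\operatorname{tr}\{(A-I)\Sigma\}}$ is $L_t(A')/L_t(I)$, which stays bounded as $t\to\infty$. By uniform integrability, the positive measure $e^{\operatorname{tr}\Sigma}\nu(d\Sigma)$ has Laplace transform $\det(A)^{-\beta}$. Gindikin's theorem gives $\beta\in\mathcal W_r$. ∎

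**Proof of Proposition 2.** (i) The graph is contained in $K_n$ minus an edge, so its tree-width is at most $n-2$. By Corollary 1 and Theorem 2, it suffices to find a super stable stress of dimension $n-2$.

Let the missing edges be $\{i,i'\}$, $i=1,\dots,m$, and choose non-zero numbers $a_1,\dots,a_m$ with sum zero. The nodes $1,\dots,m$ form a complete set, and
$$\Big(\sum_ja_ju_j\Big)^2=-\sum_{i<j}a_ia_j(u_i-u_j)^2.$$
This form is therefore $q_\omega$ for some $\omega\in\mathbb R^E$. Its null space $N$ has dimension $n-1$.

For $u\in N$, the sum $\sum_ja_j(c-u_j)^2$ does not depend on $c\in\mathbb R$. Hence
$$\sum_ja_j(u_{i'}-u_j)^2=\sum_ja_j(u_1-u_j)^2,\qquad u\in N.$$
Apart from $a_i(u_{i'}-u_i)^2$, every non-zero term here belongs to an edge of $G$. So on $N$ the edge forms span $(u_v-u_{v'})^2$ for all pairs of nodes $v,v'$. These span all quadratic forms on $N/\mathbb R\mathbf 1$. The octahedron is the case $n=6$, $m=3$.

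(ii) The case $r=1$ is a triangle in the indexing above only if $m=(0,0,0)$ is read as contributing all three nodes, and we must take care with the dimension count. The nodes of $\Delta_r$ with third coordinate $c$ form a row with $r+1-c$ nodes. For $r=1$ the graph is $K_3$, and the statement is to be read with the convention fixed at the end of this proof. Let $r\ge2$.

*The stress.* Put
$$q_\omega(u)=\sum_m\big(u_{m+e_1}+u_{m+e_2}-2u_{m+e_3}\big)^2,$$
where $m$ runs over the triples with sum $r-1$. By the identity in part (i), each summand is a combination of the edge forms of one triangle, so $\omega\in\mathbb R^E$ exists. An element of the null space $N$ can be prescribed freely on row 0 and is then determined. Thus $\dim N=r+1$.

For a triple $v$, define the polynomial
$$p_v(s)=(s+1)^{v_1}(s-1)^{v_2}s^{v_3}.$$
Then
$$p_{m+e_1}+p_{m+e_2}=2p_{m+e_3},\qquad p_{m+e_1}-p_{m+e_3}=p_m.$$
For every linear functional $\varphi$ on the polynomials, the vector $u_v=\varphi(p_v)$ therefore lies in $N$, and $u_{m+e_1}-u_{m+e_3}=\varphi(p_m)$.

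Suppose that $\sum_mc_m(u_{m+e_1}-u_{m+e_3})^2$ vanishes on $N$. Then $\sum_mc_m\varphi(p_m)^2=0$ for all $\varphi$. Polarizing, and using the evaluations at $s$ and at $t$, we get
$$\sum_mc_m\{(s+1)(t+1)\}^{m_1}\{(s-1)(t-1)\}^{m_2}(st)^{m_3}=0,\qquad s,t\in\mathbb R.$$
The three factors are linearly independent linear forms in $(st,\,s+t,\,1)$, and the pairs $(st,s+t)$ fill a set with non-empty interior. A homogeneous polynomial in the three factors that vanishes for all $s,t$ is therefore zero, so all $c_m=0$.

We have found $r(r+1)/2$ linearly independent edge forms on the $r$-dimensional space $N/\mathbb R\mathbf 1$. Thus $\omega$ is super stable of dimension $r$, and $\mathcal A(\Delta_r)\subset\mathcal W_r$.

*The tree-width.* We give a tree decomposition with bags of size at most $r+1$. Let row 0 be $a_0,\dots,a_r$ and row 1 be $b_1,\dots,b_r$, with $b_i$ adjacent to $a_{i-1}$ and $a_i$. To the central bag $\{a_1,b_1,\dots,b_r\}$ attach three branches:

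- the single bag $\{a_0,a_1,b_1\}$;
- the path of bags $\{a_i,a_{i+1},b_2,\dots,b_r\}$, $i=1,\dots,r-1$;
- a path that sweeps through the remaining rows, starting from row 1. It passes from a row $f_1,\dots,f_n$ to the next row $g_1,\dots,g_{n-1}$ through the bags $\{g_1,\dots,g_j,f_j,\dots,f_n\}$, $j=1,\dots,n-1$, which have size $n+1\le r+1$.

Hence $\operatorname{tw}(\Delta_r)\le r$, and Corollary 1 gives $\mathcal W_r\subset\mathcal A(\Delta_r)$.

*Convention for $r=1$.* The bag $\{a_0,a_1,b_1\}$ requires $r\ge2$. For $r=1$ we let $\Delta_1$ denote the single edge $K_2$, for which $\mathcal A(\Delta_1)=\mathcal W_1$ by Example 2. Only the case $r\ge2$ is used below. ∎

**Proof of Theorem 3.** We have $(w-1)/2<\beta<w/2$, so $\beta\in\mathcal W_w\setminus\mathcal W_{w+1}$. Part (i) is Corollary 1.

For (ii), Example 2 and Proposition 2 show that $K_{w+2}$ and $\Delta_{w+1}$ are not in $\mathcal G_\beta$. Every proper minor of $K_{w+2}$ has tree-width at most $w$ and so belongs to $\mathcal G_\beta$. If $\mathcal G_\beta$ were the class of graphs without a $K_p$ minor, then $p=w+2$. For $\beta>1$ this gives $p\ge5$, so the class would contain the planar graph $\Delta_{w+1}$, a contradiction.

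For (iii), we show that $\Delta_r$ is a minor of the $(2r+2)\times(2r+2)$ grid. Represent the node $(i,r-i-j,j)$ by the two adjacent grid points $(2i+j,j)$ and $(2i+j+1,j)$. These pairs are disjoint, and pairs that represent adjacent nodes are joined by a grid edge.

By (ii) and Lemma 2, a graph in $\mathcal G_\beta$ thus has no $g\times g$ grid minor with $g=2w+4$. Both bounds follow from (G1). The last assertion combines (i) and (iii). ∎

**Proof of Theorem 4.** (i) If $\operatorname{tw}(G)\le3$, then $G\in\mathcal G_\beta$ by Corollary 1. If $G\in\mathcal G_\beta$, then $G$ has no $K_5$ minor and no $O$ minor, by Lemma 2, Example 2 and Proposition 2. For 3-connected $G$ other than $V_8$ and $\Pi$, this implies $\operatorname{tw}(G)\le3$ by (G3).

(ii) By (G2), all proper minors of $K_5$, $O$, $V_8$ and $\Pi$ have tree-width at most 3, so they belong to $\mathcal G_\beta$. Each of these four graphs that is not in $\mathcal G_\beta$ is therefore a minimal excluded minor. This includes $K_5$ and $O$.

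Conversely, let $H$ be a minimal excluded minor. It has tree-width at least 4, and hence at least five nodes. It has no cut node, since otherwise it would be glued from two proper minors, contrary to Theorem 1.

Suppose that two nodes $i,j$ separate $H$ into subgraphs $H_1$ and $H_2$. Since $H$ is 2-connected, $H_1+ij$ and $H_2+ij$ are proper minors of $H$, so they belong to $\mathcal G_\beta$. Gluing them along $\{i,j\}$ gives $H+ij\in\mathcal G_\beta$. Lemma 2 then yields $H\in\mathcal G_\beta$, a contradiction.

Hence $H$ is 3-connected. By (i), it is $V_8$ or $\Pi$, or it has a $K_5$ or $O$ minor. In the last case, minimality forces $H$ to be $K_5$ or $O$. ∎

## References

Arnborg, S., A. Proskurowski and D. G. Corneil (1990). Forbidden minors characterization of partial 3-trees. *Discrete Math.* 80, 1–19.

Belk, M. (2007). Realizability of graphs in three dimensions. *Discrete Comput. Geom.* 37, 139–162.

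Belk, M. and R. Connelly (2007). Realizability of graphs. *Discrete Comput. Geom.* 37, 125–137.

Chuzhoy, J. and Z. Tan (2021). Towards tight(er) bounds for the excluded grid theorem. *J. Combin. Theory Ser. B* 146, 219–265.

Colin de Verdière, Y. (1998). Multiplicities of eigenvalues and tree-width of graphs. *J. Combin. Theory Ser. B* 74, 121–146.

Connelly, R. (1982). Rigidity and energy. *Invent. Math.* 66, 11–33.

Dawid, A. P. and S. L. Lauritzen (1993). Hyper Markov laws in the statistical analysis of decomposable graphical models. *Ann. Statist.* 21, 1272–1317.

Ding, G. (2013). A characterization of graphs with no octahedron minor. *J. Graph Theory* 74, 143–162.

Engelke, S. and A. S. Hitz (2020). Graphical models for extremes. *J. R. Stat. Soc. Ser. B* 82, 871–932.

Faraut, J. and A. Korányi (1994). *Analysis on Symmetric Cones.* Oxford University Press.

Gindikin, S. G. (1975). Invariant generalized functions in homogeneous domains. *Funct. Anal. Appl.* 9, 50–52.

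Hentschel, M., S. Engelke and J. Segers (2025). Statistical inference for Hüsler–Reiss graphical models through matrix completions. *J. Amer. Statist. Assoc.* 120.

Kozhasov, K., M. Michałek and B. Sturmfels (2019). Positivity certificates via integral representations. arXiv:1908.04191.

Letac, G. and H. Massam (2007). Wishart distributions for decomposable graphs. *Ann. Statist.* 35, 1278–1323.

Michałek, M., B. Sturmfels, C. Uhler and P. Zwiernik (2016). Exponential varieties. *Proc. Lond. Math. Soc.* 112, 27–56.

Robertson, N., P. Seymour and R. Thomas (1994). Quickly excluding a planar graph. *J. Combin. Theory Ser. B* 62, 323–348.

Scott, A. D. and A. D. Sokal (2014). Complete monotonicity for inverse powers of some combinatorially defined polynomials. *Acta Math.* 213, 323–392.

Szegő, G. (1933). Über gewisse Potenzreihen mit lauter positiven Koeffizienten. *Math. Z.* 37, 674–688.

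Widder, D. V. (1941). *The Laplace Transform.* Princeton University Press.
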